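# How Small Can a Network with Given Degrees Be?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the shortest distances that a network of $N$ sites with prescribed degrees can have. For scale-free degrees, $p(k)\propto k^{-\lambda}$ with $\lambda>2$, Cohen and Havlin found the least possible order, $\ln\ln N$. We determine the least mean distance with an error that tends to zero. It equals $2\ln\ln N/\ln\frac{\lambda-1}{\lambda-2}$ plus an explicit periodic function of $\ln\ln N$. A single network asymptotically minimizes the whole distribution of distances, and the least possible largest distance is found exactly, except near its jumps. For an arbitrary degree sequence with mean degree at least $2+\epsilon$, we give an explicit quantity $\Lambda$ such that the least mean distance is $\Lambda+O(\ln(\Lambda+2))$. The error is bounded unless the relevant high degrees are shared by a nearly macroscopic set of sites.

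---

Many large networks have a power-law degree distribution, $p(k)\propto k^{-\lambda}$, and very short paths between their sites. Cohen and Havlin [1] gave analytical arguments for two statements about them. First, random networks with $2<\lambda<3$ have mean distance of order $\ln\ln N$. Second, for every $\lambda>2$ no wiring gives a smaller order, and this order is reached by a *greedy tree*, in which sites are attached layer by layer in order of decreasing degree.

The first statement now has sharp proofs. The typical distance is $2\ln\ln N/|\ln(\lambda-2)|$, with bounded fluctuations [2,3]. Degree cutoffs [4], the case $\lambda=3$ [5] and the largest distance [6] have also been treated.

The second statement matters whenever a network is designed with a fixed number of connections at each site, and much less is known about it. The greedy tree is optimal among trees [7]. For regular networks the counting bound on the mean distance [8] is attained up to a constant by Ramanujan graphs [9]. Networks with given mean and maximal degree are studied in [10]. For general degree sequences, Vila-Miñana and Radicchi [11] recently proposed a heuristic, and they list exact results only for networks with at most one cycle.

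In this Letter we sharpen the second statement. For scale-free degrees we replace the order of magnitude by the asymptotically exact optimum (Theorem 1). We then remove the power-law assumption (Theorem 2). In both cases the networks that attain the bounds consist of greedy trees feeding into well-connected cores.

Number the sites so that their degrees satisfy $k_1\ge\dots\ge k_N\ge1$. The sum of the degrees is even. A *realization* is a connected simple graph with these degrees. Let $d_{\min}$ be the minimum over realizations of the mean distance $N^{-2}\sum_{v,w}d(v,w)$, and $D_{\min}$ the minimum of the largest distance. Put
$$\chi(s)=\sum_{i\le s}(k_i-1),\qquad J=\sum_{i\le k_1+1}k_i .$$
Powers of maps denote iterates.

Two elementary facts will be used repeatedly. Write $\bar B$ for a set $B$ together with its neighbors. If $B$ induces a subgraph with $c(B)$ components, it contains at least $|B|-c(B)$ links, so
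$$|\bar B|\le 2c(B)+\chi(|B|).\tag{1}$$
The second fact is a standard switching argument.

**Lemma 1.** *Let $H$ be a connected simple graph on all $N$ sites, with $\deg_H i\le k_i$ and $\sum_i(k_i-\deg_H i)>3J$. Then $H$ is contained in a realization.*

*Proof.* Take a simple $G\supseteq H$ that respects the degree bounds and has as many links as possible. Its unsaturated sites form a clique, so their total deficit is at most $J$. This deficit is even. If it is positive, choose two missing link ends, at sites $a$ and $b$, possibly equal.

More than $2J$ oriented links $(v,w)$ lie in $G\setminus H$. At most $J$ have $v$ equal or adjacent to $a$, and at most $J$ have $w$ equal or adjacent to $b$. Replacing any other such link by $av$ and $bw$ contradicts maximality. ∎

We begin with scale-free degrees. Fix a distribution $p(k)=ck^{-\lambda}$, $k\ge m$, with $\lambda>2$ and $\langle k\rangle>2$. The last condition is automatic for $m\ge2$. Put
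$$u=\frac{\lambda-2}{\lambda-1}.$$
We assume that the empirical degree distribution tends to $p$ and that
$$k_i\asymp (N/i)^{1-u}\quad\text{uniformly in }i,\tag{2}$$
where $\asymp$ means equality up to constant factors. The quantiles of $p$ satisfy these assumptions, and (2) includes the natural cutoff of [1]. We call $\ln(N/i)$ the *level* of site $i$.

Let $Q(x)=\max\{k:\sum_{j\ge k}p(j)\ge x\}$ and $\Phi(x)=\int_0^x(Q(t)-1)\,dt$. The function $\Phi$ is concave and $\Phi(1)>1$. By (2) and dominated convergence,
$$\chi(\lceil xN\rceil)/N\to\Phi(x)\ \text{ uniformly},\qquad \chi(s)\asymp N(s/N)^u.\tag{3}$$
For $0<x\le1$ define
$$Y(x)=\lim_{l\to\infty}u^l\ln\frac1{\Phi^{-l}(x)}.$$

To see that the limit exists, put $\psi(z)=-\ln\Phi^{-1}(e^{-z})$. Concavity and $Q(x)=\text{const}\cdot x^{u-1}+O(1)$ give, for $z\ge0$,
$$\psi(z)\ge z+\ln\Phi(1),\qquad \psi(z)=z/u+O(1),\qquad \ln(u\psi'(z))=O(e^{-(1-u)z}),$$
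the last away from isolated corners. The first two relations give
$$\ln\frac1{\Phi^{-l}(x)}=Y(x)u^{-l}+O(1)\tag{4}$$
uniformly, with $Y(x)>0$. By the first and third, the derivatives of $u^l\psi^l$ lie between two positive constants. So $Y$ is decreasing, and bi-Lipschitz as a function of $\ln x$.

For $y,z>0$ and an integer $L$, put $a_i=\min(yu^{-i},zu^{i-L})$ and
$$\Psi_L(y,z)=\max_{b\ge0}\Big\{(1-u)\sum_{i\in\mathbb Z}\min(a_i,b)-ub\Big\}.\tag{5}$$
This function is nondecreasing in $y,z,L$ and homogeneous of degree one in $(y,z)$. Shifting the index and summing geometric series give
$$\Psi_{L+2}=\Psi_L/u,\qquad \max_i a_i\le\Psi_L\le2\max_i a_i.\tag{6}$$
Finally, let
$$L^\theta(x,x')=\min\{L:\Psi_L(Y(x),Y(x'))\ge\theta\ln N\},$$
and let $\mathcal L=L^1(X,X')$, with $X,X'$ independent and uniform on $(0,1]$.

**Theorem 1.** *The following hold as $N\to\infty$.*

*(i) Uniformly over realizations and over $L$, the fraction of pairs at distance at most $L$ is at most $\Pr(\mathcal L\le L)+o(1)$. One realization attains this bound, up to $o(1)$, for all $L$ simultaneously.*

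*(ii) For a continuous function $\omega$ of period $\ln(1/u)$,*
$$d_{\min}=\langle\mathcal L\rangle+o(1)=\frac{2\ln\ln N}{\ln(1/u)}+\omega(\ln\ln N)+o(1).$$

*(iii) For every $0<\delta<1$ and all large $N$, $\;L^{1-\delta}(1,1)\le D_{\min}\le L^{1+\delta}(1,1)$.*

*Proof.* We start with the lower bound. It is a deterministic counterpart of the truncated path counting used for random networks [12].

Fix a realization and $y>0$. Let $V_l$ be the set of sites that lie, for some $i\ge0$, within distance $i$ of a site of level greater than $yu^{-l-i}$. It is empty for large $l$, and
$$V_l=\{\text{sites of level}>yu^{-l}\}\cup\bar V_{l+1}.$$
By (2), $|V_l|/N\le e^{-yu^{-l}}+C(|V_{l+1}|/N)^u$. Choose $C_1$ with $1+CC_1^u\le C_1$. Downward induction gives
$$|V_l|\le C_1Ne^{-yu^{-l}}.\tag{7}$$

Let $W(y)$ be the ball of radius $l$ around $V_l$, for a fixed $l$. If $v\notin W(y)$, every site at distance $i$ from $v$ has level at most $yu^{-\max(i,l)}$.

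We count the shortest paths of length $L=O(\ln\ln N)$ from outside $W(y)$ to outside $W(z)$. Choose the site $j$ of highest level $b=\ln(N/j)$ on the path, and its position, and grow the path in both directions. By (2) the number of paths is at most
$$(L+1)\,C^{L+1}\sum_j e^{(1-u)b}\exp\Big[(1-u)\sum_i\min(a_i,b)\Big].$$
The $l$ steps at either end affect only the constant. Since $e^{(1-u)b}=(N/j)e^{-ub}$, the number of such pairs at distance at most $L$ is at most
$$N^{1+o(1)}e^{\Psi_L(y,z)}.\tag{8}$$
For $l=0$ this bound is uniform in $y$ and $z$.

Now take $y=(1+\delta)Y(x)$ and write $W_x=W(y)$. By (4) and (7),
$$|V_l|\le\gamma_lN\Phi^{-l}(x),\qquad \gamma_l=C\exp[-\delta Y(x)u^{-l}].$$
Take $l$ so large that $\gamma_l\le1$. By (1), (3) and concavity, induction on $j\le l$ shows that the ball of radius $j$ around $V_l$ has at most
$$N\big[(1+2j\gamma_l)\Phi^{-(l-j)}(x)+o(1)\big]$$
sites. Since $l\gamma_l\to0$, a large fixed $l$ gives $|W_x|\le(x+\delta)N$. By (8), all but $o(N^2)$ of the pairs $v\notin W_x$, $w\notin W_{x'}$ satisfy
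$$d(v,w)\ge L^{1-\delta}(x,x').\tag{9}$$

We next construct the optimal network. Reserve $\lfloor k_i/2\rfloor$ link ends at each site $i\le N/\ln N$, and let $\chi'$ be the analogue of $\chi$ for the remaining ends. It still satisfies (3), and $\chi'(s)\ge s$ for large $N$. Attach each site $i\ge2$ to
$$\pi(i)=\min\{s\ge1:2+\chi'(s)\ge i\}<i,$$
and put $\pi(1)=1$. This is a greedy tree, and $\pi$ is nondecreasing.

By (3), $\pi^l(\lceil xN\rceil)/N\to\Phi^{-l}(x)$ for fixed $l$. Also by (3), the parent of a site of level $b$ has level $\min(\ln N,b/u+O(1))$. Use the first fact for a large fixed number of steps and the second afterwards. With (4), this shows that as $l,N\to\infty$,
$$\text{level of }\pi^l(\lceil xN\rceil)=\min\big(\ln N,\,(Y(x)+o(1))u^{-l}\big).\tag{10}$$

The reserved ends are used for a family of cores, each a generalized de Bruijn graph [13]. Consider every power of two $n\le N/\ln N$ with $k_n\ge\ln^3N$. Let $g$ be the largest power of two not exceeding $k_n/\ln^3N$. Identify the sites $1,\dots,n$ with $\mathbb Z_n$, and link each $v$ to $gv,\dots,gv+g-1$.

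For every power of two $s$ with $n\le s\le\min(ng,N/\ln N)$, put $A=\min(n,ng/s)$. Link each site $i\le s$ to two sets of $A$ sites in $\mathbb Z_n$:

- the interval $Ai,\dots,Ai+A-1$;
- the residue class of $i$ modulo $n/A$.

One pair $(n,s)$ uses $O(g)$ ends at each core site and $2A$ further ends at each $i\le s$. Since $nk_n\le Csk_s$, it uses $O(k_i/\ln^3N)$ ends at site $i$. There are $O(\ln^2N)$ pairs, so the reserve suffices. Delete self-links and merge parallel links. The result has $N+o(N)$ links, while $J=o(N)$ and $\langle k\rangle>2$. Lemma 1 completes it to a realization $G_N$.

Suppose $i\le s$ and $i'\le s'$, where $s$ and $s'$ are both allowed for $n$. One step into the core and $r-1$ steps within it lead from $i$ to $Ag^{r-1}$ consecutive residues. These meet the residue class linked to $i'$ if $AA'g^{r-1}\ge n$. Hence
$$d(i,i')\le r+1\quad\text{if } n=1\ \text{ or }\ ng^{r+1}\ge ss'.\tag{11}$$

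We claim that in $G_N$, for fixed $x,x',\delta$ and large $N$,
$$d(i,i')\le L^{1+3\delta}(x,x')\quad\text{for all } i\le\lceil xN\rceil,\ i'\le\lceil x'N\rceil.\tag{12}$$
Call the right side $L$. Multiply $(Y(x),Y(x'))$ by a factor at most $(1+\delta)/(1+3\delta)$ to obtain $(y,z)$ with $\Psi_L(y,z)=(1+\delta)\ln N$.

The expression maximized in (5) has slope $(1-u)[\#\{j:a_j>b\}-(\lambda-2)]$. Its maximum is therefore attained when $b$ is the $r$th largest term, where $r=\lceil\lambda-2\rceil$. The sequence $(a_j)$ is unimodal, so the $r$ largest terms can be taken at consecutive positions $h+1,\dots,h+r$. The two adjacent terms are $a=yu^{-h}$ and $a'=zu^{-h'}$, with $h'=L-h-r-1$. They satisfy
$$ub\le a,a'\le b,\qquad a+a'+[r(1-u)-u]\,b=(1+\delta)\ln N.\tag{13}$$
Thus $a,a',b\asymp\ln N$, and $h,h'\to\infty$.

By (10) and the scaling of $(y,z)$, we have $\pi^h(i)\le\max(1,N^{1-\eta}e^{-a})$ for some fixed $\eta>0$. Let $n$ be the largest power of two not exceeding $\max(1,Ne^{-b})$. Let $s$ be the least power of two that is at least $n$ and $\pi^h(i)$. Define $s'$ in the same way from $\pi^{h'}(i')$. Both are allowed for $n$, since they are $N^{1-\Omega(1)}$ and $ng\ge N^{1-o(1)}e^{-ub}$.

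If $n>1$, then $s\le Ne^{-a}$ and $s'\le Ne^{-a'}$, and (13) gives $ng^{r+1}/(ss')\ge N^{\delta-o(1)}$. So in all cases (11) gives $d(i,i')\le h+(r+1)+h'=L$. This proves (12).

It remains to combine the two bounds. Let $1/\delta$ be an integer, and use one value of $l$ for all $x\in\{\delta,2\delta,\dots,1\}$. The sets $W_x$ are then nested, so we can list the sites in an order that makes each $W_x$ an initial segment. For uniform $U$, take the site in place $\lceil NU\rceil$ and put $X=U-2\delta \pmod 1$. Do the same independently for a second site. By (9),
$$d(v,w)\ge L^{1-\delta}(X,X')$$
with probability $1-O(\delta)-o(1)$. In $G_N$, use the original order and $X=U+\delta\pmod1$. Then (12) gives $d(v,w)\le L^{1+3\delta}(X,X')$ with probability $1-O(\delta)$.

In the plane of $(\ln Y(X),\ln Y(X'))$, consider the set where $L^{1-\delta}\ne L^{1+3\delta}$. By homogeneity and (6), it meets each line parallel to the diagonal in at most two intervals of length $O(\delta)$ per period. The random point has a density that does not depend on $N$. So the probability of this set tends to zero with $\delta$, uniformly in $N$. This proves (i).

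For (ii), let $L^*=\lfloor2\ln\ln N/\ln(1/u)\rfloor$ and $0\le t\le L^*$. Apply (6)–(8) with $l=0$ and $y=z=u^{-t/2}/4$. In every realization, the fraction of pairs at distance at most $L^*-t$ is at most
$$2C_1\exp(-u^{-t/2}/4)+N^{-1/2+o(1)}.$$
The sum of this bound over $t_0\le t\le L^*$ is negligible for large $t_0$ and $N$. By (6),
$$\mathcal L=L^*-\frac{\ln[Y(X)Y(X')]}{\ln(1/u)}+O(1),$$
and the middle term is integrable by (4). Both $\mathcal L$ and all distances in $G_N$ are at most $L^*+O(1)$. We may therefore sum (i) over $L$, which gives $d_{\min}=\langle\mathcal L\rangle+o(1)$. Periodicity of $\omega$ follows from (6), and continuity from the preceding paragraph.

For (iii), use (12) with $x=x'=1$. For the lower bound use (9) with $x=x'=1-2\delta$, together with continuity of $Y$ and homogeneity of $\Psi_L$. Since $\delta$ is arbitrary, (iii) follows. ∎

We now allow any degree sequence that has a realization, assuming only
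$$\Xi:=\sum_i(k_i-2)\ge\epsilon N,\qquad 0<\epsilon\le1.$$
From here on, $C$ denotes constants depending only on $\epsilon$.

Put $q_i=\max(k_i-1,2)$ for $i\le N$ and $q_i=2$ for $i>N$. Let $F(s)=\int_0^sq_{\lceil t\rceil}\,dt$. This function is concave, and
$$F(s+t)\ge F(s)+2t\qquad(s,t\ge0).\tag{14}$$
For an integer $2\le q<k_1$, let $S_q$ be the set of sites of degree greater than $q$, and let $n_q=|S_q|$. Define
$$T_q=\min\{l\ge0:F^l(n_q)\ge N\},\qquad \ell_q=\log_qn_q,$$
$$\Lambda=\min_{2\le q<k_1}\big[\,2T_q+\ell_q+2\log_q(\ell_q+2)\,\big].\tag{15}$$
The three terms are the costs of reaching and leaving a core of degree $q+1$, of crossing it, and of keeping its exits sparse. Let $q_0$ be the least $q$ with $2T_q+\ell_q\le\Lambda$, and put
$$E=4\,\frac{n_{q_0}}N\,\log_{q_0}(\Lambda+2).$$

**Theorem 2.** *For every such sequence,*
$$\Lambda-E-C\le d_{\min}\le\Lambda+C.$$

Thus $d_{\min}/\Lambda\to1$ whenever $\Lambda\to\infty$. Since $\Lambda=O(\ln N)$, we have $d_{\min}=\Lambda+O(1)$ whenever $n_{q_0}=O(N/\ln\ln N)$.

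The lower bound needs two lemmas. The first limits how soon a typical site can reach high degrees. Put $s_l=F^{-l}(N)$ and $\kappa_l=q_{\lceil s_l\rceil}$. The $\kappa_l$ are nondecreasing, and $s_{l-1}\ge\kappa_ls_l\ge2s_l$.

**Lemma 2.** *For every realization and $t\ge2$ there is a set $A_t$ of at most $2^{4-t}N$ sites with the following property. If $v\notin A_t$, then for all $i\ge0$, every site at distance $i$ from $v$ has degree at most $\kappa_{t+i}+1$.*

*Proof.* Let $U_l=\{i:q_i>\kappa_l\}$. These sets decrease, have fewer than $s_l$ sites, and are eventually empty. Define $A_l=U_l\cup\bar A_{l+1}$, starting from the empty set. Then $A_t$ has the stated property.

Each component of $A_l$ meets $U_l$. So (1) and (14) show that $e_l=|A_l|+2|U_l|$ satisfies
$$e_l\le F(e_{l+1})+3|U_l\setminus U_{l+1}|.$$
Put $c_l=\max(1,e_l/s_{l-2})$. By concavity,
$$c_l\le c_{l+1}+\frac{3\cdot\mathbf 1[\kappa_l<\kappa_{l+1}]}{\kappa_l\kappa_{l-1}}.$$
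At the $j$th index with $\kappa_l<\kappa_{l+1}$, the denominator is at least $j(j+1)$. Hence $c_t\le4$, and $|A_t|\le4s_{t-2}\le2^{4-t}N$. ∎

The second lemma gains a factor $M^{-2}$ over the elementary count for paths of length $M$ that both enter and leave a core. It is responsible for the last term of (15).

**Lemma 3.** *Let $H$ be a finite simple graph with degrees at most $q+1$, where $q\ge2$. Let $S$ contain all its sites of degree $q+1$, and put $\partial=\bar S\setminus S$. The number of paths of length $M\ge1$ with both ends in $\partial$ is at most $C|S|q^{M+3}/M^2$, with $C$ absolute.*

*Proof.* Attach $\sigma_v=q+1-\deg v$ infinite $q$-ary trees to each site $v$. The resulting graph is $(q+1)$-regular. Call its adjacency operator $\mathbf A$, and let $f$ be the indicator of $\partial$.

With $\Delta$ the nonnegative graph Laplacian of $H$, solve
$$[\Delta+(1-1/q)\sigma]\,h=f$$
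on the components that meet $\partial$, and put $h=0$ on the others. Since $\sigma\ge1$ outside $S$, the solution exists, and the maximum principle gives $0\le h\le2$. Summing the equation gives $\sum\sigma_vh_v\le2|\partial|$. Extend $h$ into the trees by dividing by $q$ at each step. Then
$$(q+1-\mathbf A)h=f,\qquad \|h\|^2\le4|S|+2\sum_v\sigma_vh_v^2\le Cq|S|.$$

Let $P_M(x)=\sum_{j=0}^M\theta^j\theta'^{\,M-j}$, where $\theta+\theta'=x$ and $\theta\theta'=q$. The entries of $P_M(\mathbf A)$ count the nonbacktracking walks of lengths $M,M-2,\dots$ [9,14]. In particular they are nonnegative. Also,
$$[(q+1)^2-\mathbf A^2]h=(q+1+\mathbf A)f\ge(q+1)f$$
pointwise. The number of paths is therefore at most
$$\langle f,P_M(\mathbf A)f\rangle\le4\|h\|^2\max_{|x|\le q+1}(q+1-|x|)^2|P_M(x)|.$$

Put $\rho=\max(|\theta|,|\theta'|)\le q$. If $\rho\le0.9q$, then $|P_M|\le(M+1)(0.9q)^M$. Otherwise the roots are real, $|P_M|\le3\rho^M$ and $q+1-|x|\le q-\rho$. In both cases the quantity maximized is at most $Cq^{M+2}/M^2$. ∎

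*Proof of Theorem 2.* We begin with the lower bound. Consider shortest paths $v_0,\dots,v_L$ with ends outside $A_t$ and largest degree exactly $q+1\ge3$. Let $v_i$ and $v_{L-j}$ be their first and last sites in $S_q$.

Let $T$ be the least $l$ with $\kappa_l\ge q$. For $q\ge3$ we have $T=T_q$. For $q=2$ we have $T=0$, and $T_2\le C$ because $F(n_2)\ge\epsilon N$. By Lemma 2, both $a=i+t-T$ and $b=j+t-T$ are nonnegative. Put $P=L+2t-2T+2$.

Since $\prod_{l=1}^{T-1}\kappa_l\le N/n_q$, the number of ways to continue from the link $v_iv_{i-1}$ to $v_0$ is at most
$$\prod_{r=1}^{i-1}\min(q-1,\kappa_{t+r})\le\frac N{n_q}(q-1)^a.$$
The same holds at the other end, with $b$ in place of $a$. The middle stretch, including the adjacent links when they exist, can be chosen in at most $Cn_qq^{P-a-b}$ ways. Summing over $a,b\ge0$ bounds the number of paths by
$$CN^2q^{P-\ell_q+2}.\tag{16}$$

If both ends are outside $S_q$, apply Lemma 3 to the subgraph induced by the sites of degree at most $q+1$. The stretch from $v_{i-1}$ to $v_{L-j+1}$ has length $M=P-a-b\ge2$, and $1/M\le(1+a+b)/P$. The bound becomes
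$$CN^2q^{P-\ell_q+7}/P^2.\tag{17}$$

Put $\Lambda(v,w)=\Lambda$ if $v,w\notin S_{q_0}$, and $\Lambda(v,w)=\Lambda-2\log_{q_0}(\Lambda+2)$ otherwise. Its mean over pairs is at least $\Lambda-E$. Consider pairs with $\Lambda(v,w)-d(v,w)\in[y,y+1)$, where $y$ is a large integer. These have at most two values of $L$. Take $t=\lfloor y/4\rfloor$. There are two cases.

- If $q<q_0$, or if an end lies in $S_{q_0}$, the definitions give $2T_q+\ell_q\ge\Lambda(v,w)$. Then (16) is at most $N^2q^{C-y/2}$.
- Otherwise (17) applies, and $z=\ell_q+2\log_q(\ell_q+2)-P$ is at least $y/2-C$. Since $\ell_q\le P+z$, we have $q^{P-\ell_q}/P^2\le(z+3)^2q^{-z}$. Then (17) is at most $N^2q^{C-y/4}$.

Summing over $q$ and adding the pairs that meet $A_t$ gives at most $C2^{-y/4}N^2$ pairs, which is summable against $y+1$. Paths with all degrees at most two number at most $2N$ for each length. They contribute $O(\Lambda^2/N)=O(1)$ to the mean shortfall. Hence the mean of $\Lambda(v,w)-d(v,w)$ is at most $C$, as required.

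For the upper bound, fix $q$ attaining (15). Note that $\chi(s)=F(s)$ for $s\le n_2$, that $\chi(n_2)\ge\epsilon N$, and that $\chi(s)\ge(1+\epsilon)s$ for all $s\le N$.

Suppose first that $n_q>100/\epsilon$ and $J\le\Xi/6$. Let $n$ be the largest even integer not exceeding $\epsilon n_q/8$. Marcus, Spielman and Srivastava [15] proved that for every even $n$ and every $q\ge2$ there is a $(q+1)$-regular bipartite multigraph on $n$ sites whose eigenvalues, apart from one copy each of $\pm(q+1)$, have modulus at most $2\sqrt q$.

Its distances are bounded by the Chebyshev argument of [9]. For even $l$, apply the Chebyshev polynomial of the first kind of degree $l$ in $\mathbf A/2\sqrt q$ to the indicator of a site $v$. The result vanishes beyond distance $l$. The two extreme eigenvectors contribute at least $q^{l/2}/n$ at each site on the side of $v$, and the remainder has norm at most one. So at most $n^2q^{-l}$ sites on that side are farther than $l$ from $v$. The mean distance within one side is therefore at most $\log_qn+C$.

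Insert $\nu=\lceil n/(\ell_q+2)\rceil$ further sites, called *ports*, each subdividing an independently and uniformly chosen link of this multigraph. Given the links of two ports, each link receives on average at most $\nu/n$ of the others. The expected distance between the two ports is thus at most
$$(\log_qn+C)(1+\nu/n)\le\ell_q+C.$$

Build this core on the $n+\nu\le\epsilon n_q/4$ sites of lowest degree in $S_q$. Since $\sum_{S_q}(k_i-2)\le\Xi+N\le2\Xi/\epsilon$, the sites outside the core have $\sum(k_i-2)\ge\Xi/2$. Attach them greedily, starting with one site at each port.

Let $\chi'(s)$ be the sum of $k_i-1$ over the first $s$ outside sites. Until all are attached, the number in the first $l$ layers obeys
$$b_1=\nu,\qquad b_{l+1}=\nu+\chi'(b_l).$$
Put $Z=F(n_q)/2\ge n_q$. We have $\chi'(s)\ge(1+\epsilon/2)s$ and $\chi'(s)\ge\chi(s)-Z$ throughout, and $\chi'(s)=F(s)\ge qs$ for $s\le3n_q/4$. The growth has three stages.

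1. Within $\log_q(\ell_q+2)+C$ layers, $b_l$ reaches $n_q/2$, then $Z$, and then $Z+n_q$.
2. After that, while $b_l\le n_2$, (14) gives $b_{l+1}-Z\ge F(b_l-Z)$. So $b_l$ passes $n_2$ within $T_q$ further layers.
3. Then $\chi'(b_l)\ge\epsilon N/2$, and $C$ more layers attach all remaining sites.

The forest has depth at most $T_q+\log_q(\ell_q+2)+C$ and does not depend on where the ports lie. Some placement of the ports therefore gives mean distance at most $\Lambda+C$. More than $\Xi/2\ge3J$ link ends remain free. After merging parallel links, Lemma 1 gives a realization.

Suppose finally that $n_q\le100/\epsilon$ or $J>\Xi/6$. Here a single center suffices, and we use link exchanges of the kind familiar from breadth-first orderings [16]. Choose a realization and an origin that minimize the sum of the distances to the origin. Fix a breadth-first tree, of depth $R$.

No link $ab$ outside the tree has both ends at depth at most $R-3$. Otherwise, take a tree link $vw$ with $w$ at depth $R$, and replace $ab,vw$ by $av,bw$. This lowers the sum. Hence sites of depth at most $R-4$ carry only tree links.

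Next, a site $v$ of depth at most $R-6$ has degree at least that of every deeper site $w$. Indeed, all neighbors of $w$ other than its parent are at least two layers below $v$. If $k_w>k_v$, moving $k_w-k_v$ of these links from $w$ to $v$ exchanges the two degrees and lowers the sum.

The balls around the origin therefore satisfy $|B_{l+1}|=2+\chi(|B_l|)$ for $l\le R-6$. If $n_q\le100/\epsilon$, the properties of $\chi$ noted above give $R\le T_q+C$. If $J>\Xi/6$ and $R\ge7$, then $|B_2|\ge J/2>\epsilon N/12$, so $R\le C$. In both cases $d_{\min}\le2R\le\Lambda+C$. ∎

We turn to some consequences. For $2<\lambda\le3$ we have $r=1$ in (13). With $y_*=Y(1)$, the thresholds at which $D_{\min}$ jumps are
$$\Psi_{2h}(y_*,y_*)=y_*u^{-h},\qquad \Psi_{2h+1}(y_*,y_*)=\frac{\lambda}{\lambda-1}\,y_*u^{-h}.$$
Comparison with [3] shows that random networks with $2<\lambda<3$ have the optimal order but not the optimal constant. Their typical distances are longer by the factor $\ln\frac{\lambda-1}{\lambda-2}\big/|\ln(\lambda-2)|$.

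For $\lambda>3$ we have $\Psi_{2h}(y_*,y_*)>y_*u^{-h}$, and the optimal routes cross $\lceil\lambda-2\rceil$ core sites of comparable degree. As $\lambda\to\infty$, (5) gives $\Psi_L(y_*,y_*)\sim2e^{-1/2}y_*u^{-L/2}$. Equation (10) also holds for the greedy tree without reserved ends, and gives its depth. It follows that $D_{\min}$ is smaller than twice this depth by $(2\ln2-1+o(1))\lambda$, where $N\to\infty$ is taken first.

If the scale-free degrees are capped at $K$, with $\ln\ln N\le K\le k_1$, then $n_q\asymp Nq^{1-\lambda}$ and $T_q=\ln\ln q/\ln(1/u)+O(1)$ for $q<K$. The minimum in (15) is attained, up to a constant, at $q=K-1$. The inequality $\ell_{q_0}\le\Lambda$ forces $q_0\ge(\ln\ln N)^{1-o(1)}$, so $E\to0$. Therefore
$$d_{\min}=\frac{2\ln\ln K}{\ln(1/u)}+\frac{\ln N+2\ln\ln N}{\ln(K-1)}+O(1).$$

For the quantiles of an exponential or Poisson distribution on the positive integers, with mean above two, we have $k_1=(\ln N)^{1+o(1)}$. Taking $q\approx(\ln N)^{1-\delta}$ gives $T_q=O(q\ln q)$. Together with the counting bound for maximal degree $k_1$, this yields $d_{\min}\sim\ln N/\ln\ln N$. Routes through the root of the greedy tree are asymptotically at least twice as long.

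The term $E$ cannot be dropped from Theorem 2. A regular network needs no ports, and Ramanujan graphs have mean distance $\log_qN+O(1)$. When $E$ is unbounded, the theorem determines the leading term of $d_{\min}$ but leaves the correction open.

In summary, we have found the least mean distance of a scale-free network up to $o(1)$ for every $\lambda>2$ with $\langle k\rangle>2$, together with the optimal distribution of distances and the least largest distance away from its jumps. For arbitrary degrees with mean at least $2+\epsilon$, Eq. (15) gives the optimum up to the explicit error in Theorem 2.
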